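\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\qed}{\hspace*{1em}\hfill$\square$\medbreak}
\newenvironment{proof}{\smallbreak\noindent\textbf{Proof.\ }}{\qed}
\newcommand{\pf}[1]{\medbreak\noindent\textit{#1}}

\title{A Short Proof of the Scaling Window\\ for Random \textsc{max 2-sat}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many clauses must be violated in a random 2-\textsc{sat} formula with $n$
variables and $n+\lambda n^{2/3}$ clauses? By a theorem of Coppersmith,
Gamarnik, Hajiaghayi and Sorkin, the expected number is $\Theta(|\lambda|^{-3})$
below the scaling window, $\Theta(1)$ inside it, and $O(\lambda^3)$ above it.
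Their theorem also gives an exponential tail and bounds the probability of
satisfiability.

We give a short, self-contained proof of all these statements. A clause need be
given up only if each of its literals starts a chain of earlier implications
that revisits a variable. Below the window we count such chains. Above it we
truncate them and apply Harris's inequality. No algorithm or random walk is
analyzed, and no result on critical random graphs is used.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a new proof of the scaling-window theorem for random
\textsc{max 2-sat}, due to Coppersmith, Gamarnik, Hajiaghayi and
Sorkin~\cite[Theorem~6]{CGHS}. That theorem is the central result of their
paper. It describes how the expected number of violated clauses rises from
order $1/n$ as the clause density passes through~$1$.

\subsection{Outlook}

Read the clauses in order, and call a clause \emph{risky} if each of its
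literals starts a walk, along implications given by earlier clauses, that
revisits a variable. All the other clauses can be satisfied simultaneously, so
we want to count the risky ones.

Below the window a union bound over walks does this. Inside and above the
window that bound is too large, because a literal which starts one long walk
tends to start many. We therefore stop each walk after $L$ literals, where
$L\approx n^{1/3}/\lambda$ for $\lambda\ge1$. A walk that closes up earlier is
still handled by the union bound. The probability that \emph{some} walk gets as
far as $L$ is $O(1/L)$, by a one-line recursion. Harris's inequality lets us
multiply these probabilities over many literals at once, and this one estimate
gives the mean, the tail and the probability of satisfiability.

\subsection{Problem and earlier work}

The threshold for random 2-\textsc{sat} was located by Chv\'atal and
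Reed~\cite{CR}, Goerdt~\cite{Goerdt} and Fernandez de la Vega. Bollob\'as,
Borgs, Chayes, Kim and Wilson~\cite{BBCKW} found its scaling window. They
estimated the mean and variance of the size of the \emph{spine}, the set of
literals that imply their own negations, by comparison with component sizes in
a random graph. Kim~\cite{Kim} sharpened their result by a multi-phase analysis
of the pure-literal rule in the Poisson cloning model.

For the maximization problem, the proof in~\cite{CGHS} follows the unit-clause
algorithm through three phases, using a reflected random walk, a renewal
argument and maximal inequalities. Below the window it uses a second-moment
calculation that classifies the overlaps of two ``bicycles''. Recently
Ravelomanana~\cite{Rav} determined, for fixed $\lambda$, the limiting
probability of satisfiability and the limit law of the number of violated
clauses. That work rests on exact enumeration and Airy asymptotics, and takes
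its tail bounds from Kim's estimates.

The closest precursor of our argument is~\cite{BBCKW}. The strategy of adding
clauses one by one, and asking whether both literals fall in a monotone set of
dangerous literals, is theirs. Bicycles and their first-moment count come
from~\cite{CR}, and the unsatisfiable bicycles we use are those of~\cite{CGHS}.
Lemma~\ref{repair} is the observation behind the 2-\textsc{sat} algorithm of
Even, Itai and Shamir~\cite{EIS}. The recursion in Lemma~\ref{onearm} is the
classical one for the survival of a branching process, and such estimates at
distance $n^{1/3}$ are familiar from critical random graphs~\cite{NP}.
Lemma~\ref{manyarms} uses the standard device of conditioning on a first
witness, in the spirit of the van den Berg--Kesten inequality~\cite{BK}.

Our contribution is to use truncated walks to bound all the required moments at
once, in place of the algorithmic and spine analyses. We also replace the
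second-moment calculation by a uniqueness argument.

\section{Notation and model}

On $n$ variables there are $2n$ literals, and $N=2n(n-1)$ clauses $\{x,y\}$
whose literals have distinct variables. A formula is a list of clauses, and
$F(n,m)$ is a list of $m$ independent uniformly random clauses. Let $D(F)$ be
the least number of clauses of $F$ violated by an assignment. Adding a clause
cannot decrease~$D$. In the notation of~\cite{CGHS}, $\E D(F(n,m))=m-f(n,m)$.

A clause $\{x,y\}$ gives the implications $\bar x\to y$ and $\bar y\to x$. A
\emph{walk} in a formula is a sequence of literals joined by its implications.
We write $\var A$ for the set of variables of a walk $A$, and $(x)_r$ for
$x(x-1)\cdots(x-r+1)$.

\section{Summary of results}

\begin{theorem}[\cite{CGHS}]\label{main}
Fix $c_0\in(0,1)$. Let $c=1+\lambda n^{-1/3}\ge c_0$, where $\lambda$ may depend
on $n$, and let $D=D(F(n,\lfloor cn\rfloor))$. For large $n$, uniformly
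in~$\lambda$,
\[
\begin{array}{lll}
\E D=O(\lambda^3), & \pr(D=0)=\exp(-O(\lambda^3)) & \text{if }\lambda>1;\\[3pt]
\E D=\Theta(1), & \pr(D=0)=\Theta(1),\ \ \pr(D>0)=\Theta(1)
   & \text{if }|\lambda|\le1;\\[3pt]
\E D=\Theta(|\lambda|^{-3}), & \pr(D=0)=1-\Theta(|\lambda|^{-3})
   & \text{if }\lambda<-1.
\end{array}
\]
Moreover, there is an absolute constant $C$ such that, for $\lambda\ge1$ and
$\beta\ge1$,
\begin{equation}\label{tail}
\pr(D>C\beta\lambda^3)\le\exp(-\beta\lambda^3).
\end{equation}
\end{theorem}

We have made two necessary conditions explicit. The bound $c\ge c_0$ excludes
nearly empty formulas, and affects only the lower bounds on $\E D$ and
$\pr(D>0)$ for $\lambda<-1$. Also, the tail bound in~\cite{CGHS} is printed with
$\E D$ where $D$ is meant, and for all $\beta>0$. Inequality~\eqref{tail} extends
to $\beta\ge\beta_0$, for any fixed $\beta_0\in(0,1)$, on replacing $C$ by
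$C/\beta_0$. But no single constant serves for all $\beta>0$. Taking
$C\beta\lambda^3=1/2$ would give $\pr(D>0)\le e^{-1/(2C)}$ for every
$\lambda>1$, whereas $\pr(D>0)\to1$ as $\lambda\to\infty$, by~\cite{BBCKW} or
Remark~\ref{sharp} below.

Since the estimates are uniform, they include the result
$\E D=\Theta(1/(\varepsilon^3n))$ at fixed density $1-\varepsilon$
\cite[Theorem~3]{CGHS}, and they give $\E D=O(\varepsilon^3n)$ at fixed density
$1+\varepsilon$.

\section{Hooks and risky clauses}

Let $W$ be a set of variables. A \emph{$W$-hook} is a walk
$x_0\to\cdots\to x_k$, with $k\ge0$, that stops on first meeting $W$ or
repeating a variable. That is, $x_0,\dots,x_{k-1}$ have distinct variables
outside $W$, and the variable of $x_k$ is one of these or lies in~$W$. Three
facts are immediate.
\begin{itemize}
\item[(H1)] Every walk that meets $W$ or repeats a variable begins with a
$W$-hook. In particular, a $W$-hook begins with a $W'$-hook whenever
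$W'\supseteq W$.
\item[(H2)] The clauses of a $W$-hook are distinct, and each has a variable
outside~$W$. (If the last two clauses have the same pair of variables, one
contains $x_{k-1}$ and the other $\bar x_{k-1}$.)
\item[(H3)] Counting all starting literals, there are at most
$(2n)^k\cdot2(|W|+k)$ possible $W$-hooks with $k$ clauses.
\end{itemize}

A clause of a formula is \emph{$W$-risky} if each of its literals starts a
$W$-hook made of earlier clauses. When $W$ is empty we say simply \emph{hook}
and \emph{risky}.

\begin{lemma}\label{repair}
\textup{(a)} If $x$ starts no $W$-hook in $F$, then any assignment can be changed
outside $W$ so that $x$ is true and every satisfied clause of $F$ stays
satisfied.

\textup{(b)} Every assignment of $W$ extends to one that violates only $W$-risky
clauses of~$F$. In particular, $D(F)$ is at most the number of risky clauses.
\end{lemma}

\begin{proof}
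Let $S$ be the set of literals reachable from $x$, including~$x$. By (H1), $S$
avoids~$W$. It contains no pair $y,\bar y$, since a walk from $x$ to $y$,
followed by the contrapositive of a walk from $x$ to $\bar y$, would lead from
$x$ to $\bar x$ and so repeat a variable. Set all of $S$ true. A clause
$\{\bar y,z\}$ with $y\in S$ has $z\in S$, so no clause becomes violated. This
proves~(a). For~(b), start from any extension, read the clauses in order, and
use~(a) to satisfy each one that is not $W$-risky.
\end{proof}

\section{The MAX 2-SAT scaling window}

\noindent\textsc{Theorem~\ref{main}:} \textit{Proof.}
We treat $\lambda\le-1$ and $\lambda\ge1$. The case $|\lambda|\le1$ follows from
the cases $\lambda=\pm1$ by monotonicity of~$D$.

\subsection{Case $c=1+\lambda n^{-1/3}$, $\lambda\le-1$}

\begin{lemma}\label{count}
Let $t=m/(n-1)=1-\delta<1$, and let $W$ be a fixed set of $w$ variables. The
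expected number of $W$-risky clauses of $F(n,m)$ is at most
\[
\frac1n\sum_{s\ge0}(w+s)^2t^{s+1}\le\frac{2w^2}{\delta n}+\frac4{\delta^3n}.
\]
\end{lemma}

\begin{proof}
View clause $i+1$ as a uniform choice among $4n(n-1)$ ordered pairs $(x,y)$. If
it is $W$-risky, the first $i$ clauses contain a $W$-hook $A$ from $x$ and,
by~(H1), a $(W\cup\var A)$-hook from~$y$. By (H2) their clauses, $s$ in all, are
distinct. By (H3) there are at most $4(s+1)(2n)^s(w+s)^2$ such pairs of hooks,
and each is present with probability at most $(i/N)^s$. So clause $i+1$ is
$W$-risky with probability at most
\[
\frac1n\sum_{s\ge0}(w+s)^2\,\frac{s+1}{n-1}\Big(\frac i{n-1}\Big)^s .
\]
Sum over $0\le i<m$, comparing with $\int_0^t(s+1)\tau^s\,d\tau=t^{s+1}$.
\end{proof}

Now take $m=\lfloor cn\rfloor$, so that $\delta=(1+o(1))|\lambda|n^{-1/3}$.

\pf{Proof of the upper bound.}
Lemmas~\ref{repair} and~\ref{count}, with $W$ empty, give
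$\pr(D>0)\le\E D\le4/(\delta^3n)=O(|\lambda|^{-3})$.

\pf{Proof of the lower bound.}
Put $K=\lceil3/\delta\rceil\le4/\delta$. By a \emph{bicycle} we mean a set of
clauses
\[
\{z_i,z_1\},\ \{\bar z_1,z_2\},\ \dots,\ \{\bar z_{k-1},z_k\},\
\{\bar z_k,\bar z_j\},
\]
where $z_1,\dots,z_k$ are literals with distinct variables, and $i$, $j-i$ and
$k-j$ all lie in $[K,2K)$. A bicycle is unsatisfiable, since it forces $z_i$,
then $z_j$ and $z_k$, and then~$\bar z_j$. It becomes satisfiable if any one
clause is deleted: for $0\le\ell\le k$, setting $z_1,\dots,z_\ell$ true and the
rest false violates only clause $\ell+1$.

As a graph on its variables, a bicycle is two cycles joined by a path. It has at
most $8$ descriptions as above, because a description is determined by which
cycle comes first and a direction around each. A \emph{copy} is a set of $k+1$
positions in $F(n,m)$ whose clauses form a bicycle. As $K=O(n^{1/3})$, the
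expected number of copies is at least
\[
\frac{K^3}8\min_{k<6K}\frac{2^k(n)_k\,(m)_{k+1}}{N^{k+1}}
\ge(1-o(1))\frac{K^3t^{6K}}{16n}=\Omega(|\lambda|^{-3}).
\]
Here we used $t^{6K}\ge e^{-6K\delta/t}\ge e^{-24/t}$ and $t\ge c_0/2$.

Call a copy with variable set $W$ \emph{clean} if the formula formed by the
other $m-k-1$ clauses has no $W$-risky clause. Given the copy, that formula is
distributed as $F(n,m-k-1)$, and $|W|\le24/\delta$. By Lemma~\ref{count}, the
copy is clean with probability $1-O(|\lambda|^{-3})$. This is at least $1/2$
when $|\lambda|$ is at least a suitable constant~$\lambda_0$.

A formula has at most one clean copy. Indeed, by Lemma~\ref{repair}(b), a clean
copy consists of exactly those positions whose deletion leaves a satisfiable
formula. Hence, for $\lambda\le-\lambda_0$,
\[
\E D\ge\pr(D>0)\ge\E(\text{number of clean copies})=\Omega(|\lambda|^{-3}).
\]
Monotonicity extends this to $-\lambda_0\le\lambda\le-1$.
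\qed

\subsection{Case $c=1+\lambda n^{-1/3}$, $\lambda\ge1$}

We show that there is an absolute constant $C$ such that, whenever $u\ge1$ and
$m\le n+u^{1/3}n^{2/3}$, the variable $D=D(F(n,m))$ satisfies
\begin{equation}\label{goal}
\pr(D>Cu)\le e^{-u}\qquad\text{and}\qquad\pr(D=0)\ge e^{-Cu}.
\end{equation}
This suffices. Taking $u=\beta\lambda^3$ gives~\eqref{tail}, and taking
$u=\lambda^3$ gives the probability of satisfiability. Integrating the tail over
$u\ge\lambda^3$ gives $\E D\le C\lambda^3+C$.

\subsubsection{Useful facts}

Let copies of each of the $N$ clauses arrive as independent Poisson processes of
rate $1/(2n)$, and let $F_t$ list the arrivals up to time~$t$. Then $F_t$ has
$\Po(t(n-1))$ clauses, and the first $m$ arrivals form $F(n,m)$. We use three
standard facts.
\begin{itemize}
\item \emph{Harris's inequality}~\cite{Harris}. Let $A$ and $B$ be events
determined by a family of independent real random variables. If one is
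increasing and the other decreasing, then $\pr(A\cap B)\le\pr(A)\pr(B)$. We
apply this to the first arrival times of the clauses, and call an event
increasing if earlier arrivals favor it.
\item \emph{The Mecke formula}~\cite[Chapter~4]{LP}. The expected number of
$r$-sets of arrivals up to time $T$ having a given property is
\[
\int_{0<t_1<\dots<t_r<T}(2n)^{-r}\sum_{e_1,\dots,e_r}
p(e_1,t_1,\dots,e_r,t_r)\,dt_1\cdots dt_r .
\]
Here $p$ is the probability that, when clauses $e_1,\dots,e_r$ are inserted into
the process at times $t_1,\dots,t_r$, the inserted set has the property.
\item \emph{Chernoff's bound.} For $b\ge0$,
$\pr(\Po(\nu)\le\nu-b)\le\exp(-b^2/(2\nu))$.
\end{itemize}

\subsubsection{Arms}

Fix an integer $L$ with $1\le L\le n^{1/3}$, to be chosen later, and put
\[
v=n/L^3,\qquad\chi(t)=\sum_{k=0}^{L-1}t^k,\qquad\rho(t)=4\chi(t)/L^2 .
\]
A \emph{$W$-arm} is either a $W$-hook with fewer than $L$ clauses, or a walk of
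$L$ literals with distinct variables outside~$W$. An arm has at most $L$
variables and satisfies~(H2). By (H1) and truncation, a literal that starts a
hook starts a $W$-arm for every~$W$.

\begin{lemma}\label{onearm}
Let $W$ be fixed, with $|W|+L\le2vL$, and let $t>0$. A uniformly random literal
starts a $W$-arm in $F_t$ with probability at most $\rho(t)$.
\end{lemma}

\begin{proof}
By (H2) and (H3), arms of the first kind contribute at most
\[
\frac1{2n}\sum_{k<L}(2n)^k\cdot2(|W|+k)\Big(\frac t{2n}\Big)^k
\le\frac{2vL}n\,\chi(t)=\frac{2\chi(t)}{L^2}.
\]

For the second kind, let $\theta_\ell$ be the probability that a given literal
$x$ starts a walk of $\ell$ literals with distinct variables. Let $Y$ be the
number of literals that start such a walk avoiding the variable of~$x$. Then
$\E Y\le2n\theta_\ell$, and these walks are independent of the clauses
containing~$\bar x$. By Jensen's inequality and the bound
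$1-e^{-z}\le2z/(2+z)$, valid for $z\ge0$,
\[
\theta_{\ell+1}=\E\big(1-e^{-tY/(2n)}\big)\le1-e^{-t\theta_\ell}
\le\Big(\frac1{t\theta_\ell}+\frac12\Big)^{-1}.
\]
Since $\theta_1=1$, induction and then the Cauchy--Schwarz inequality give
$1/\theta_L\ge\frac12\sum_{k=0}^{L-1}t^{-k}\ge L^2/(2\chi(t))$. So the second
kind also contributes at most $2\chi(t)/L^2$.
\end{proof}

Given literals $x_1,\dots,x_j$ and times $t_1,\dots,t_j$, a \emph{$W$-bundle} is
a sequence $A_1,\dots,A_j$ in which $A_i$ is a
$(W\cup\var A_1\cup\dots\cup\var A_{i-1})$-arm from $x_i$ in~$F_{t_i}$.

\begin{lemma}\label{manyarms}
Fix $t_1,\dots,t_j>0$ and $W$, with $|W|+jL\le2vL$. For independent uniformly
random literals $x_1,\dots,x_j$, a $W$-bundle exists with probability at most
$\rho(t_1)\cdots\rho(t_j)$.
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Fix the literals for the
moment, and list the possible $W$-arms from $x_1$ in a predetermined order. Let
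$E_A$ be the event that $A$ is the first of them present in~$F_{t_1}$. Let $G_A$
be the event that $x_2,\dots,x_j$, with their times, have a
$(W\cup\var A)$-bundle. If a $W$-bundle exists we would like $E_A\cap G_A$ to
hold for some $A$. To ensure this, we adopt the convention that \emph{each arm
of a bundle is required to be the first one present in the list for its literal
and its set of variables}, and we prove the bound for the following increasing
event, which is the one we shall use:
\[
G(W;x_1,\dots,x_j):\quad
\begin{array}{l}
\text{for each $i$ and each }W'\supseteq W\cup\var\{x_1,\dots,x_{i-1}\},\\
\text{the literal $x_i$ starts a $W'$-arm in }F_{t_i}.
\end{array}
\]
Thus, from here on, ``a $W$-bundle exists'' means that this event holds; the
arms are then found by taking the first available one at each step. Accordingly
$G_A=G(W\cup\var A;x_2,\dots,x_j)$. Since $\var A$ contains the variable of
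$x_1$,
\[
G(W;x_1,\dots,x_j)\subseteq\bigcup_A(E_A\cap G_A).
\]

The event $G_A$ is increasing, and by (H2) it does not depend on the clauses
of~$A$. Given that $A$ is present in $F_{t_1}$, the event $E_A$ is decreasing in
the other clauses. So Harris's inequality gives
$\pr(E_A\cap G_A)\le\pr(E_A)\pr(G_A)$. By induction, the average of $\pr(G_A)$
over $x_2,\dots,x_j$ is at most $\rho(t_2)\cdots\rho(t_j)$. By
Lemma~\ref{onearm}, the average of $\sum_A\pr(E_A)$ over $x_1$ is at
most~$\rho(t_1)$. Therefore
\begin{equation}\label{product}
\pr\big(G(W;x_1,\dots,x_j)\big)\le\rho(t_1)\cdots\rho(t_j),
\end{equation}
which is the precise form of the lemma.
\end{proof}

\subsubsection{Risky arrivals}

Let $1\le r\le v$, and insert clauses $e_i=\{x_{2i-1},x_{2i}\}$ at times
$t_1<\dots<t_r$. Suppose that all of them are risky. Then each literal of $e_i$
starts a $W'$-arm, for every $W'$, made of clauses of $F_{t_i}$ and
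$e_1,\dots,e_{i-1}$. If $W'$ contains the variables of $e_1,\dots,e_{i-1}$, then
by (H2) this arm uses no inserted clause. So $G(\emptyset;x_1,\dots,x_{2r})$
holds in the original process, with times $t_1,t_1,\dots,t_r,t_r$. A sum over
clauses is at most $2n^2$ times an average over ordered pairs of literals,
so~\eqref{product} gives
\begin{equation}\label{key}
(2n)^{-r}\sum_{e_1,\dots,e_r}\pr(e_1,\dots,e_r\text{ are all risky})
\le\prod_{i=1}^rn\rho(t_i)^2 .
\end{equation}

Put $T=1+3/L$ and $a=32e^6$. The coefficient of $t^s$ in $\chi(t)^2$ is at most
$s+1$, and $T^{2L}\le e^6$, so
\begin{equation}\label{integral}
\int_0^Tn\rho(t)^2\,dt\le\frac{16n}{L^4}\sum_{s=0}^{2L-2}T^{s+1}\le av .
\end{equation}

Let $R$ be the number of risky clauses of~$F_T$. The Mecke formula,
with~\eqref{key} and~\eqref{integral}, gives $\E(R)_r\le(av)^r$. Take
$r=\lfloor v\rfloor\ge v/2$. If $R>(1+e^4a)v$ then $(R)_r\ge(e^4av)^r$. So
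Lemma~\ref{repair}(b) and Markov's inequality give
\begin{equation}\label{ptail}
\pr\big(D(F_T)>(1+e^4a)v\big)\le e^{-4r}\le e^{-2v}.
\end{equation}

Next let $g(t)=\pr(D(F_t)=0)$. By Lemma~\ref{repair}(a), only a risky arrival can
destroy satisfiability. Satisfiability of $F_t$ is a decreasing event, and
riskiness of a clause inserted at time $t$ is an increasing one. By Harris's
inequality and~\eqref{key} with $r=1$,
\[
-g'(t)=\frac1{2n}\sum_e\pr\big(D(F_t)=0,\ D(F_t+e)>0\big)\le g(t)\,n\rho(t)^2 .
\]
Since $g(0)=1$, it follows from~\eqref{integral} that
\begin{equation}\label{psat}
\pr(D(F_T)=0)\ge e^{-av}.
\end{equation}

\subsubsection{Parameter substitution}

To prove~\eqref{goal}, take $L=\lfloor(n/u)^{1/3}\rfloor$. If $L<4(a+2)$, then
$n=O(u)$ and $m=O(u)$, so~\eqref{goal} follows from the trivial bounds $D\le m$
and $\pr(D=0)\ge(3/4)^m$.

Otherwise $u\le v\le8u$ and $m\le n+n/L$. The expected number of clauses of
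$F_T$ is $T(n-1)$, which lies between $m+n/L$ and~$2n$. By Chernoff's bound,
$F_T$ contains $F(n,m)$ except with probability at most
$e^{-n/(4L^2)}=e^{-Lv/4}\le e^{-(a+2)v}$. Now~\eqref{ptail} and~\eqref{psat}
give
\begin{align*}
\pr\big(D>(1+e^4a)v\big)&\le2e^{-2v}\le e^{-u},\\
\pr(D=0)&\ge e^{-av}-e^{-(a+2)v}\ge e^{-(a+1)v}.
\end{align*}
As $v\le8u$, this proves~\eqref{goal} and completes the proof of
Theorem~\ref{main}.
\qed

\subsection{Remarks}

Theorem~\ref{main} is one-sided for $\lambda>1$, and~\cite{CGHS} asks for a
matching lower bound on~$\E D$. One follows from the standard interpolation
method of Franz and Leone~\cite{FL} and Panchenko and Talagrand~\cite{PT}, in
the frozen-variable form used by Bayati, Gamarnik and Tetali~\cite{BGT}. We
record the calculation, which the proof above does not need. Its consequence for
$\pr(D=0)$ is due to~\cite{BBCKW}.

\begin{remark}\label{sharp}
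For $1\le\lambda\le n^{1/3}$ we have $\E\,2^{-D}=\exp(-\Omega(\lambda^3))$. Hence
$\E D=\Theta(\lambda^3)$ and $\pr(D=0)=\exp(-\Theta(\lambda^3))$.
\end{remark}

\begin{proof}
For bounded $\lambda$ the first claim follows from $\pr(D>0)=\Omega(1)$. In
general put $m=\lfloor cn\rfloor$, $\tau=m/(n-1)$, $\mu=(1-1/\tau)/2$ and
$h=\mu/\tau$. For $0\le t\le\tau$, form $H_t$ by adding to $F_t$ an independent
$\Po(h(\tau-t))$ number of copies of each of the $2n$ unit clauses. Let
$\varphi(t)=\E\,2^{-D(H_t)}$.

Let $B$ count the literals that are false in every optimal assignment of~$H_t$.
A new clause raises $D$ by one if all its literals are among these, and
otherwise leaves $D$ unchanged. Maximizing a quadratic in $B$, we get
\[
\varphi'(t)=\frac12\,\E\Big[2^{-D(H_t)}\Big(hB-\frac{B(B-1)}{4n}\Big)\Big]
\le\frac n2\Big(h+\frac1{4n}\Big)^2\varphi(t).
\]
In $H_0$, each variable independently has unit clauses of both signs with
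probability $(1-e^{-\mu})^2\ge\mu^2(1-\mu)$. So
$\ln\varphi(0)\le-n\mu^2(1-\mu)/2$, and
\[
\ln\varphi(\tau)\le-\tfrac12n\mu^2(1-\mu-1/\tau)+O(1)=-\tfrac12n\mu^3+O(1).
\]
Here $n\mu^3=\Theta(\lambda^3)$. Also $\E\,2^{-D}\le2\varphi(\tau)$, because
$H_\tau=F_\tau$ has $\Po(m)$ clauses and $\pr(\Po(m)\le m)\ge1/2$. This proves
the first claim. The others follow from Jensen's inequality and
Theorem~\ref{main}.
\end{proof}

\section{Conclusions and open problems}

The scaling-window theorem follows from a count of hooks and a product bound for
truncated hooks. We have not revisited the results of~\cite{CGHS} on high
density, online problems or \textsc{max cut}, nor the explicit constant $1/3$ in
its bound at fixed density $1+\varepsilon$. Our constants are poor, partly
because every risky clause is counted as lost. It would be interesting to know
whether a finer count of the same kind can give the exact asymptotics of $\E D$
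as $\lambda\to\infty$.

\end{document}
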